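\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Nz}{\mathsf{N}}
\newcommand{\BM}{\mathfrak{B}}
\newcommand{\Sm}{\mathfrak{S}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\Co}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Homeo}{Homeo}
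\renewcommand{\theenumi}{\alph{enumi}}

\numberwithin{equation}{section}

\begin{document}

\title[Stochastic Cocycles without Stochastic Generators]{Stochastic
Cocycles without Stochastic Generators: \\ Black Noise from Flows of
Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Brownian motions in the group of homeomorphisms of the
circle whose noise is black. This answers Tsirelson's question of
whether a Brownian motion in a Polish group can fail to be
linearisable, and shows that a stochastic flow of homeomorphisms need
not be driven by any Wiener, Poisson or Fock space noise. Such flows
are generic among the limits in law of the flows of
$dY=\alpha(Y)\,dW$, and they realise a continuum of non-isomorphic
noises. They also yield strongly continuous unitary cocycles on a
Hilbert space, with selfadjoint Markov semigroup, whose vacuum
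expectations are not those of any Fock-adapted cocycle.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the cocycle identity
\begin{equation} \label{cocycle}
V_0=I, \qquad V_{r+t}=V_r\,\sigma_r(V_t) \quad (r,t\geqslant 0),
\end{equation}
in which the operator $V_t$ depends only on the part of a noise lying
in the time interval $[0,t]$, and $\sigma_r$ shifts the noise by $r$.
The central problem about~\eqref{cocycle} is to differentiate it, that
is, to exhibit $V$ as the solution of a stochastic differential
equation driven by a \emph{linear} noise: Wiener and Poisson
processes, or the Hudson-Parthasarathy integrators on Fock space.
Lindsay and Wills~\cite{LW} take the Fock noise as given, and use the
semigroups associated with a contraction cocycle to decide when it has
a stochastic generator. We consider the prior question of whether a
continuous, invertible cocycle has any linear noise behind it at all.

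In its classical form this is a question of Tsirelson (\cite{Ts1}; see
also~\cite{Ts3}). A Brownian motion in a Polish group is a continuous
process with independent stationary increments. It is
\emph{linearisable} if its increments generate the same
$\sigma$-fields as those of countably many real Brownian motions. Is
there a Brownian motion, in some Polish group, which is not
linearisable? We show that there is one in the homeomorphism group of
the circle, and in that of every compact manifold of positive
dimension (Theorem~\ref{homeo}). Its noise is \emph{black}, meaning
that it has no linear part whatever. This behaviour is generic among
limits of the simplest smooth flows, and a continuum of non-isomorphic
noises occur (Theorem~\ref{generic}). The flows give solutions
of~\eqref{cocycle} by automorphisms of $C(\T)$, and also by unitaries
on a Hilbert space (Theorem~\ref{unitary}), which cannot be realised
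in Fock space. For contrast we note that \cite{LW} and \cite{Ts1}
together provide a stochastic generator for every Brownian motion in
the unitary group (Proposition~\ref{random unitaries}).

Linearisability is known for Lie groups~\cite{Hunt}, for
diffeomorphism groups~\cite{Bax, Kun}, and for unitary groups and
commutative Polish groups~\cite{Ts1}. On the quantum side, unitary
processes with independent stationary increments have been shown to
live in Fock space when the initial space is finite
dimensional~\cite{Sch}, and under regularity and Gaussian hypotheses
in general~\cite{SSS}; see~\cite{Lin} for the problem of
differentiating cocycles, and~\cite{Ske} for cocycles over non-Fock
noises where adaptedness is not required. The first black noise is due
to Tsirelson and Vershik~\cite{TV}. Later examples come from
coalescing and sticky flows~\cite{Ts2, LR}, percolation~\cite{ScS},
the directed landscape~\cite{HP} and the stochastic heat
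flow~\cite{GT}. None of these is presented by a continuous process in
a group, and to our knowledge the question above has remained open.

We borrow from~\cite{TV} the idea of destroying the linear part of a
noise in stages, at widely separated scales, and from~\cite{Ts2, Ts3}
the operators of Section~\ref{noises}. Homogenisation over infinitely
many scales was studied for a single diffusion by Owhadi~\cite{Owh}.
The new ingredient is a homogenisation step which changes an entire
flow by a uniformly small amount, because its trajectories lock
together at the small scale, while almost completely decorrelating it
from the Wiener process that drives it.

\subsection{General notations}

For a vector $\xi$ in a Hilbert space, $E_\xi$ is the map $u\mapsto
u\ot\xi$ and $E^\xi$ is its adjoint. The circle is $\T=\R/\Z$, and
\emph{periodic} means of period one. Sets of probability measures
carry the topology of weak convergence. A Wiener process is denoted
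$W$, and expectation by $\E$; we also write $\E$ for the projection of
$L^2$ onto the constants.

\subsection{Brownian motions and their noises}

For a Polish group $G$ let $\Omega$ be the Polish space of continuous
paths $g:\R_+\to G$ starting at the identity, with the compact-open
topology. Let $\Omega_t$ be the corresponding space of paths on
$[0,t]$, and put $g_{s,t}=g_tg_s^{-1}$. A \emph{Brownian motion in
$G$} is a probability measure $\mu$ on $\Omega$ under which increments
over non-overlapping intervals are independent and the law of
$g_{s,t}$ depends only on $t-s$. These conditions survive weak limits,
so the set $\BM(G)$ of Brownian motions is a Polish space.

For an interval $I$ let $\Sigma_I$ be the $\sigma$-field generated by
the $g_{s,t}$ with $s,t\in I$. The family $(\Sigma_I)$ is the
\emph{noise} of $\mu$. Two noises are \emph{isomorphic} if some
isomorphism of measure algebras matches up their $\sigma$-fields for
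every $I$. (Compatibility with shifts is usually demanded too, which
only makes non-isomorphism easier.) Put $\Nz=L^2(\mu)$ and
$\Nz_I=L^2(\Sigma_I,\mu)$. Independence gives
$\Nz_{[r,t]}=\Nz_{[r,s]}\ot\Nz_{[s,t]}$, and stationarity identifies
$\Nz_{[r,\infty[}$ with $\Nz$.

\subsection{Fock space and operator cocycles}

The symmetric Fock space $\Fock$ over $L^2(\R_+;\noise)$, for any
Hilbert space $\noise$, has factors $\Fock_I$ with the same two
properties. Its exponential vectors are written $\varepsilon(f)$. We
use $\omega$ for the vacuum in either setting: the constant $1$ in
$\Nz_I$, or $\varepsilon(0)$ in $\Fock_I$. The Wiener-It\^o expansion
identifies $(\Nz_I)$ with $(\Fock_I)$ when the noise is that of a
Wiener process.

Let $\init$ be a Hilbert space. For $Y\in B(\init\ot\Nz)$, the
operator $\sigma_r(Y)$ acts as $Y$ on $\init\ot\Nz_{[r,\infty[}$ and
as the identity on $\Nz_{[0,r]}$. A \emph{left cocycle adapted to the
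noise} is a family of contractions $V_t\in
B(\init\ot\Nz_{[0,t]})\ot I$ satisfying~\eqref{cocycle}. Replacing
$\Nz$ by $\Fock$ gives the \emph{Fock-adapted} cocycles of~\cite{LW}.
In both cases the basic vacuum expectations are
\begin{equation} \label{P and Phi}
P_t=E^\omega V_tE_\omega, \qquad
\Phi_t(X)=E^\omega V_t^*(X\ot I)V_tE_\omega \quad (X\in B(\init)),
\end{equation}
and $P$ is called the \emph{Markov semigroup} of $V$.

\subsection{Category}

Besides Baire's Theorem we need the following result of Mycielski and
Kuratowski (\cite{Kec}, Theorem~19.1).

\begin{thm} \label{Mycielski}
Let $\X$ be a nonempty Polish space without isolated points, and let
$\mathfrak{R}$ be a comeagre subset of $\X\times\X$. Then $\X$ contains
a Cantor set, every pair of distinct points of which lies in
$\mathfrak{R}$.
\end{thm}

\section{Noises and Sensitivity} \label{noises}

Throughout this section $G$ is an arbitrary Polish group.

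\subsection{Counting operators}

Let $\Dy_m$ be the set of intervals $[k2^{-m},(k+1)2^{-m}]$, $k\in
\Z_+$. For a dyadic interval $I$, let $q_I$ be the projection on $\Nz$
which acts on the factor $\Nz_I$ as the projection onto
$\omega^\perp$, and on the complementary factor as the identity. Thus
$1-q_I$ is the conditional expectation given the increments outside
$I$. If $I$ has halves $I'$ and $I''$ then
$1-q_I=(1-q_{I'})(1-q_{I''})$. So the $q_I$ all commute, and the
selfadjoint operators
\[
N_m:=\sum_{I\in\Dy_m}q_I
\]
increase with $m$, have spectrum in $\Z_+$, and have kernel
$\mathbb{C}\omega$. (The sum is finite on each $\Nz_{[0,T]}$.) The
spectral projection of $N_m$ for the eigenvalue $1$ is
\[
\Pi_mF=\sum_{I\in\Dy_m}\bigl(\E[F\mid\Sigma_I]-\E F\bigr),
\]
and these decrease to a projection $\Pi$, whose range is the
\emph{first chaos}. The noise is \emph{black} if
$\Nz\neq\mathbb{C}\omega$ and $\Pi=0$. The first chaos contains every
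centred square-integrable variable which is additive over time
intervals, so a black noise is not linearisable, and is black in the
sense of~\cite{Ts2, Ts3}.

The operators $q_I$, $N_m$, $\Pi_m$ and $\Pi$ are defined on $\Fock$
in the same way. There $N_m$ multiplies an $n$-particle kernel by the
number of intervals of $\Dy_m$ containing at least one of its $n$
arguments. Hence, with $N$ the number operator and $0<\rho<1$,
\begin{equation} \label{Fock limit}
N_m\leqslant N \quad\text{and}\quad \rho^{N_m}\to\rho^N
\text{ strongly on }\Fock,
\end{equation}
and $\Pi$ is the projection onto the one-particle space.

Define the \emph{reversal} $\check\mu$ of $\mu\in\BM(G)$ as follows.
The map
\begin{equation} \label{reversal}
\mathsf{r}_t:\Omega_t\to\Omega_t,\qquad
(\mathsf{r}_tg)_s=g_{t-s,t}^{-1},
\end{equation}
is an involution, and $(\mathsf{r}_tg)_{s,u}=g_{t-u,t-s}^{-1}$. So the
images of $\mu$ under the maps $\mathsf{r}_t$ are the restrictions of
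a single Brownian motion, and this is $\check\mu$. Parts (a) and (b)
of the next lemma are standard (cf.~\cite{Ts3}).

\begin{lemma} \label{black lemma}
Let $\mu$ be a Brownian motion with black noise.
\begin{enumerate}
\item
For each $\rho\in\;]0,1[$, $\rho^{N_m}\to\E$ strongly.
\item
The noise of $\check\mu$ is black, and so is that of any countable
product of Brownian motions with black noises.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Work in the joint spectral representation of the $q_I$, and let
$N_\infty=\sup_mN_m$. It suffices to show that the spectral set
$\{1\leqslant N_\infty<\infty\}$ is null. It is a countable union of
sets of the following form: for some $m$, exactly the intervals
$I_1,\dots,I_k$ of $\Dy_m$ have $q_I=1$, where $k\geqslant1$, and
$N_\infty=k$. The projection of such a set is the tensor product of
the restrictions of $\Pi$ to $\Nz_{I_1},\dots,\Nz_{I_k}$ with the
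vacuum projections of the remaining factors. It therefore vanishes.

(b) For $T\in\mathbb{N}$, the map $\mathsf{r}_T$ induces a unitary
between the two spaces $\Nz_{[0,T]}$ which permutes the $q_I$ of each
level, and so intertwines the operators $\Pi_m$. This deals with
$\check\mu$. For a product, the mean zero subspace is spanned by
variables $FF'$, where $F$ is a mean zero function of one factor, the
$j$th say, and $F'$ is a function of the others. The projections $q_I$
dominate and commute with the projections $q_I^{(j)}\ot 1$ of that
factor. Thus
\[
\rho\norm{\Pi_m(FF')}\leqslant\norm{\rho^{N_m}(FF')}
\leqslant\norm{\rho^{N^{(j)}_m}F}\,\norm{F'}\to0. \qedhere
\]
\end{proof}

A black noise admits no nontrivial map into Fock space.

\begin{propn} \label{no morphism}
Suppose that the noise of $\mu$ is black. Let
$J_{[s,t]}:\Nz_{[s,t]}\to\Fock_{[s,t]}$, for $s<t$, be contractions
which preserve the vacuum and satisfy $J_{[r,t]}=J_{[r,s]}\ot
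J_{[s,t]}$. Then $J_{[s,t]}F=(\E F)\,\omega$ for all $F$.
\end{propn}

\begin{proof}
A contraction $J$ with $J\omega=\omega$ also satisfies
$J^*\omega=\omega$, and so intertwines the vacuum projections. Hence,
for $T\in\mathbb{N}$, the map $J=J_{[0,T]}$ intertwines the operators
$q_I$, and with them the $N_m$. If $\E F=0$ then
$\rho^NJF=\lim J\rho^{N_m}F=0$, by~\eqref{Fock limit} and
Lemma~\ref{black lemma}. Since $\rho^N$ is injective, $JF=0$. Each
$J_{[s,t]}$ is a restriction of such a map $J$.
\end{proof}

\subsection{Continuity in law}

Call $F:\Omega\to\R$ \emph{dyadic of level $m_0$} if it is a bounded
continuous function of finitely many of the $g_t$ with
$t\in2^{-m_0}\Z_+$.

\begin{lemma} \label{continuity}
Let $F$ be dyadic of level $m_0$, let $m\geqslant m_0$ and let
$\rho\in\;]0,1[$. Then $\E F$, $\norm{F}$, $\norm{\Pi_mF}$ and
$\ip{F}{\rho^{N_m}F}$ are continuous functions of $\mu\in\BM(G)$.
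\end{lemma}

\begin{proof}
Multiplication in $G$ is jointly continuous, so $F$ is a bounded
continuous function $\widetilde F(\xi_1,\dots,\xi_p)$ of the increments
of $g$ over the first $p$ intervals of $\Dy_m$. The $\xi_i$ are
independent, with a common law $\mu_m$ which depends continuously on
$\mu$. For $A\subset\{1,\dots,p\}$,
\[
\bigl\|\E[F\mid\xi_i,\ i\in A]\bigr\|^2
=\E\bigl[\widetilde F(\xi)\widetilde F(\xi')\bigr],
\]
where $\xi'$ agrees with $\xi$ on $A$ and is sampled afresh elsewhere.
This is the integral of a bounded continuous function against a power
of $\mu_m$, and so is continuous in $\mu$. Both $\norm{\Pi_mF}^2$ and
$\ip{F}{\rho^{N_m}F}$ are linear combinations of these quantities,
with coefficients not depending on $\mu$. The claims for $\E F$ and
$\norm{F}$ are immediate.
\end{proof}

Thus $\norm{\Pi F}=\inf_m\norm{\Pi_mF}$ is upper semicontinuous in
$\mu$. The next section shows that it can jump.

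\section{Stochastic Differential Equations}

From now on $G$ is the Polish group of increasing homeomorphisms of
$\R$ satisfying $g(y+1)=g(y)+1$, with the topology of uniform
convergence. It acts on $\T$.

\subsection{Smooth flows}

Let $\Co$ be the set of smooth, strictly positive, periodic functions
on $\R$. For $\alpha\in\Co$ consider the It\^o equation
\begin{equation} \label{SDE}
dY_t=\alpha(Y_t)\,dW_t,\qquad Y_0=y,
\end{equation}
and define
\[
\kappa=\int_0^1\frac{dy}{\alpha(y)},\qquad
\ell(y)=\frac1\kappa\int_0^y\frac{dv}{\alpha(v)},\qquad
b=-\frac1{2\kappa}\,\alpha'\circ\ell^{-1}.
\]
Then $\ell$ is a diffeomorphism belonging to $G$, $b$ is smooth and
periodic, and by It\^o's formula $Z=\ell(Y)$ satisfies
$dZ=\kappa^{-1}dW+b(Z)\,dt$. For a continuous path $w$ with $w_0=0$,
let $\Gamma(w)_t(z)=\zeta_t$ be the solution of
\begin{equation} \label{ODE}
\zeta_t=z+\kappa^{-1}w_t+\int_0^tb(\zeta_s)\,ds.
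\end{equation}
With $L=\norm{b'}_\infty$, the map $\Gamma(w)_t$ belongs to $G$ and
its derivative lies between $e^{-Lt}$ and $e^{Lt}$. By Gronwall's
inequality $\Gamma$ is continuous from $C(\R_+)$ to $\Omega$. The flow
of~\eqref{SDE} is
\begin{equation} \label{flow}
g_t=\ell^{-1}\circ\Gamma(W)_t\circ\ell,
\end{equation}
and we denote its law by $\mu_\alpha\in\BM(G)$. Conversely,
\eqref{ODE} expresses the increments of $W$ as a continuous function
of any one trajectory. So the noise of $\mu_\alpha$ is the noise of
$W$.

\subsection{Homogenisation}

Fix $\alpha\in\Co$, with $\kappa$, $\ell$ and $b$ as above. For
$a\in\Co$ satisfying
\begin{equation} \label{normalised}
\int_0^1a(z)^{-2}\,dz=1,
\end{equation}
and $n\in\mathbb{N}$, define $\alpha_n\in\Co$ by
\begin{equation} \label{alpha n}
\alpha_n(y)=\alpha(y)\,a\bigl(n\ell(y)\bigr).
\end{equation}
Let $g^n$ be the flow of $dY=\alpha_n(Y)\,dW$. We view it in the
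coordinate $\ell$ of the \emph{unperturbed} equation. The processes
$Z^{n,z}_t=\ell\circ g^n_t\circ\ell^{-1}(z)$ satisfy
\begin{equation} \label{Zn}
Z^{n,z}_t=z+\kappa^{-1}B^{n,z}_t
+\int_0^tb(Z^{n,z}_s)\,a(nZ^{n,z}_s)^2\,ds,
\qquad
B^{n,z}_t:=\int_0^ta(nZ^{n,z}_s)\,dW_s.
\end{equation}
The integrands here are bounded uniformly in $n$. Our first lemma is
the usual averaging principle.

\begin{lemma} \label{averaging}
For each smooth periodic function $f$, each $z\in\R$ and each $T>0$,
\[
\sup_{t\leqslant T}\Bigl|\int_0^tf(Z^{n,z}_s)
\bigl(a(nZ^{n,z}_s)^2-1\bigr)\,ds\Bigr|\to0
\quad\text{in $L^2$, as }n\to\infty.
\]
\end{lemma}

\begin{proof}
By~\eqref{normalised} there is a smooth periodic $\psi$ with
$\psi''=1-a^{-2}$. Put $h_n(x)=n^{-2}f(x)\psi(nx)$. Uniformly in $x$,
both $h_n$ and $h_n'$ are $O(1/n)$, and
\[
h_n''(x)\,a(nx)^2=f(x)\bigl(a(nx)^2-1\bigr)+O(1/n).
\]
For $Z=Z^{n,z}$, It\^o's formula reads
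\[
\frac1{2\kappa^2}\int_0^th_n''(Z_s)\,a(nZ_s)^2\,ds
=h_n(Z_t)-h_n(z)-\int_0^th_n'(Z_s)\,dZ_s,
\]
and the result follows from Doob's inequality.
\end{proof}

The second lemma says that all trajectories feel the same effective
noise, however far apart they are. The proof uses a periodic version
of the test functions of Yamada and Watanabe~\cite{YW}.

\begin{lemma} \label{locking}
For each $T>0$ there is a constant $C$ such that, for all $z$, $z'$
and $n$,
\[
\E\bigl\langle B^{n,z}-B^{n,z'}\bigr\rangle_T\leqslant C/n.
\]
\end{lemma}

\begin{proof}
Put $\Delta=Z^{n,z}-Z^{n,z'}$. Its martingale part is
$\kappa^{-1}(B^{n,z}-B^{n,z'})$, and its drift is bounded by
$C_1=2\norm{b}_\infty\norm{a}_\infty^2$. Because $a$ is periodic,
\begin{equation} \label{degenerate}
d\langle\Delta\rangle_t\leqslant C_2\dist(n\Delta_t,\Z)^2\,dt,
\qquad C_2=\kappa^{-2}\norm{a'}_\infty^2.
\end{equation}
For $0<\epsilon<\frac12$ choose a smooth periodic function
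$w_\epsilon$ with $0\leqslant w_\epsilon\leqslant1/\epsilon$ and
$\int_0^1w_\epsilon=1$, which vanishes at points further than
$\epsilon$ from $\Z$. Let $\chi$ be the periodic function with
$\chi''=w_\epsilon-1$ and $\chi(0)=0$. Its derivative has a zero and
has oscillation at most $1$, so $|\chi'|\leqslant1$ and
$|\chi|\leqslant1$. Apply It\^o's formula to $n^{-2}\chi(n\Delta_t)$
and take expectations:
\[
\tfrac12\E\langle\Delta\rangle_T
\leqslant\frac2{n^2}+\frac{C_1T}n
+\tfrac12\E\int_0^Tw_\epsilon(n\Delta_t)\,d\langle\Delta\rangle_t.
\]
By~\eqref{degenerate} the last term is at most $\frac12C_2T\epsilon$.
Now let $\epsilon\to0$.
\end{proof}

\begin{propn} \label{convergence}
For each $a\in\Co$ satisfying~\eqref{normalised},
$\mu_{\alpha_n}\to\mu_\alpha$ in $\BM(G)$.
\end{propn}

\begin{proof}
Put $B^n=B^{n,0}$. By Lemma~\ref{averaging} with $f=1$, $\langle
B^n\rangle_t\to t$ in probability for each $t$. Hence $B^n$ converges
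in law to a Wiener process, by the martingale central limit theorem
(\cite{EK}, Theorem~7.1.4), and $\Gamma(B^n)$ converges in law to
$\Gamma(W)$.

Fix $T$ and $z$. By~\eqref{Zn}, the process $Z^{n,z}$
solves~\eqref{ODE} for $w=B^n$, up to the additive error
\[
\kappa^{-1}(B^{n,z}_t-B^n_t)
+\int_0^tb(Z^{n,z}_s)\bigl(a(nZ^{n,z}_s)^2-1\bigr)\,ds.
\]
This tends to zero in probability, uniformly on $[0,T]$, by the two
lemmas and Doob's inequality. Gronwall's inequality then gives
\[
e_n(z):=\sup_{t\leqslant T}\bigl|Z^{n,z}_t-\Gamma(B^n)_t(z)\bigr|\to0
\quad\text{in probability}.
\]
The maps $z\mapsto Z^{n,z}_t$ and $\Gamma(B^n)_t$ are increasing and
commute with integer translations, and the second has Lipschitz
constant at most $e^{LT}$. Therefore, for every $p\in\mathbb{N}$,
\[
\sup_{z\in\R}e_n(z)\leqslant\max_{0\leqslant j\leqslant p}e_n(j/p)
+e^{LT}/p,
\]
and so $\sup_ze_n(z)\to0$ in probability. It follows that
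$\ell\circ g^n\circ\ell^{-1}$ converges in law in $\Omega$ to
$\Gamma(W)$. Conjugating by $\ell$ and using~\eqref{flow} completes
the proof.
\end{proof}

\subsection{The first chaos}

A \emph{test functional} is a function on $\Omega$ of the form
\begin{equation} \label{test}
F(g)=f\bigl(g_{t_1}(y_1),\dots,g_{t_k}(y_k)\bigr),
\end{equation}
where the $t_i$ are dyadic rationals, the $y_i$ are rational and
$f\in C_c^\infty(\R^k)$ is real-valued. Monotonicity of the flow
reduces the first chaos of $F$ to a property of single trajectories.

\begin{lemma} \label{chaos bound}
Let $\alpha\in\Co$, and put $\kappa=\int_0^1\alpha^{-1}$ and
$M=\int_0^1\alpha^{-2}$. Under $\mu_\alpha$ the following hold.
\begin{enumerate}
\item
For $F$ as in~\eqref{test},
\[
\norm{\Pi F}\leqslant\sum_{i=1}^k\norm{\partial_if}_\infty
\Bigl(\int_0^{t_i}\bigl(\E\,\alpha(g_t(y_i))\bigr)^2dt\Bigr)^{1/2}.
\]
\item
For all $y\in\R$ and $t>0$,
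$\E\,\alpha(g_t(y))\leqslant2\kappa\,(M^{-1}+t^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $\Pi$ is the projection onto the first Wiener chaos, so $\Pi
F=\int\E[D_tF]\,dW_t$, where $D$ is the Malliavin derivative. For the
solution of~\eqref{SDE}, $D_tY_T$ vanishes when $t>T$, and otherwise
\[
D_tY_T=\alpha(Y_t)\exp\Bigl(\int_t^T\alpha'(Y_s)\,dW_s
-\tfrac12\int_t^T\alpha'(Y_s)^2\,ds\Bigr)
\]
(\cite{Nua}, Chapter~2). This is positive, and its expectation is
$\E\,\alpha(Y_t)$. By the chain rule,
\[
\bigl|\E[D_tF]\bigr|\leqslant\sum_i\norm{\partial_if}_\infty
1_{[0,t_i]}(t)\,\E\,\alpha(g_t(y_i)),
\]
and (a) follows.

(b) Let $\nu$ be the measure $\alpha^{-2}dy$ on $\T$. The transition
semigroup $P$ of~\eqref{SDE} on $\T$ is selfadjoint on $L^2(\nu)$,
with quadratic form $\frac12\int_0^1|u'|^2dy$. For smooth $u$ on $\T$,
\[
\norm{u}_\infty\leqslant\min|u|+\int_0^1|u'|\,dy
\leqslant M^{-1/2}\norm{u}_{L^2(\nu)}+\norm{u'}_{L^2(dy)},
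\]
and the Spectral Theorem gives
\[
\norm{(P_{t/2}u)'}_{L^2(dy)}^2
\leqslant\sup_{\lambda\geqslant0}2\lambda e^{-\lambda t}\,
\norm{u}^2_{L^2(\nu)}\leqslant t^{-1}\norm{u}^2_{L^2(\nu)}.
\]
So $P_{t/2}$ has norm at most $M^{-1/2}+t^{-1/2}$ from $L^2(\nu)$ to
$C(\T)$, and by duality also from $L^1(\nu)$ to $L^2(\nu)$. Thus $P_t$
has norm at most $2(M^{-1}+t^{-1})$ from $L^1(\nu)$ to $C(\T)$. Apply
this to the function $\alpha$, whose norm in $L^1(\nu)$ is $\kappa$.
\end{proof}

\begin{propn} \label{density}
Let $\alpha\in\Co$, let $F$ be a test functional and let $\eta>0$.
Every neighbourhood of $\mu_\alpha$ contains a Brownian motion
$\mu_\beta$, with $\beta\in\Co$, under which $\norm{\Pi F}<\eta$.
\end{propn}

\begin{proof}
Let $a$ satisfy~\eqref{normalised}, put $\theta=\int_0^1a^{-1}$, and
define $\alpha_n$ by~\eqref{alpha n}. The substitution $z=\ell(y)$,
for which $dy/\alpha(y)=\kappa\,dz$, gives
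\[
\int_0^1\alpha_n^{-1}=\kappa\theta
\qquad\text{and}\qquad
\int_0^1\alpha_n^{-2}\geqslant\kappa/\norm{\alpha}_\infty.
\]
Fix $y$, $T$ and $\delta>0$. For $t\geqslant\delta$,
Lemma~\ref{chaos bound}(b) applied to $\alpha_n$ yields
\[
\E\,\alpha_n(g^n_t(y))\leqslant
2\theta\bigl(\norm{\alpha}_\infty+\kappa/\delta\bigr).
\]
For earlier times we use Jensen's inequality and
Lemma~\ref{averaging}:
\[
\int_0^\delta\bigl(\E\,\alpha_n(g^n_t(y))\bigr)^2dt
\leqslant\norm{\alpha}_\infty^2\,
\E\int_0^\delta a\bigl(nZ^{n,\ell(y)}_t\bigr)^2dt
\to\norm{\alpha}^2_\infty\,\delta.
\]
Hence
\begin{equation} \label{limsup}
\limsup_{n\to\infty}\int_0^T\bigl(\E\,\alpha_n(g^n_t(y))\bigr)^2dt
\leqslant\norm{\alpha}^2_\infty\,\delta
+4T\theta^2\bigl(\norm{\alpha}_\infty+\kappa/\delta\bigr)^2.
\end{equation}
Now $a^{-2}$ may be any smooth positive probability density on $\T$,
and $\theta$ is the integral of its square root. By concentrating the
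density near a point we can make $\theta$ as small as we please.
Choosing first $\delta$ and then $a$ therefore makes the right-hand
side of~\eqref{limsup} arbitrarily small. By
Lemma~\ref{chaos bound}(a), for a suitable $a$ we have $\norm{\Pi
F}<\eta$ under $\mu_{\alpha_n}$ for all large $n$. The result now
follows from Proposition~\ref{convergence}.
\end{proof}

\section{Black Flows}

Put $\Sm=\{\mu_\alpha:\alpha\in\Co\}$ and let $\X$ be the closure of
$\Sm$ in $\BM(G)$. This is a Polish space, and its elements are flows
of homeomorphisms with continuous paths by the definition of $\BM(G)$.
For $t>0$ define the continuous \emph{trajectory map}
\[
\gamma_t:\T\times\Omega_t\to C([0,t];\T),\qquad
\gamma_t(x,g)=\bigl(g_s(x)\bigr)_{0\leqslant s\leqslant t}.
\]
We use the same symbol for a Brownian motion and for its restriction
to $\Omega_t$.

\begin{thm} \label{generic}
There is a dense $G_\delta$ subset $\X_0$ of $\X$ with the following
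properties.
\begin{enumerate}
\item
The noise of every $\mu\in\X_0$ is black.
\item
For $\mu\in\X_0$ a single trajectory determines the flow. Precisely,
for each $t>0$ and each probability measure $\nu$ on $\T$, the map
$\gamma_t$ has a Borel left inverse $\nu\ot\mu$-almost everywhere.
\item
$\X_0$ contains a Cantor set whose elements have pairwise
non-isomorphic noises.
\end{enumerate}
\end{thm}

\begin{proof}
For each choice of the $t_i$ and $y_i$ in~\eqref{test}, let $f$ run
through a countable set which is uniformly dense in
$C_c^\infty(\R^k)$. Enumerate the resulting test functionals as
$F_1,F_2,\dots$, and let $F_j$ be dyadic of level $m_j$, with largest
time $T_j$. The $F_j$ are total in $L^2(\mu)$ for every $\mu$, and
those with $T_j\leqslant t$ generate the Borel $\sigma$-field of
$\Omega_t$. Consider the following subsets of $\X$, for
$j,k\in\mathbb{N}$:
\begin{align*}
\mathfrak{O}&=\{\mu: g_1(0)\text{ is not almost surely constant}\},\\
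\mathfrak{U}_{j,k}&=\{\mu:\norm{\Pi_mF_j}<1/k
\text{ for some }m\geqslant m_j\},\\
\mathfrak{V}_{j,k}&=\bigl\{\mu:\sup\nolimits_{x\in\T}
\E\bigl|F_j-\phi(\gamma_{T_j}(x,g))\bigr|^2<1/k
\text{ for some bounded continuous }\phi\bigr\}.
\end{align*}

The set $\mathfrak{O}$ is open and contains $\Sm$. The set
$\mathfrak{U}_{j,k}$ is open by Lemma~\ref{continuity}, and it is
dense by Proposition~\ref{density}, since $\norm{\Pi_mF_j}$ decreases
to $\norm{\Pi F_j}$. For fixed $\phi$, the expectation in the
definition of $\mathfrak{V}_{j,k}$ is jointly continuous in $(x,\mu)$.
As $\T$ is compact, it follows that $\mathfrak{V}_{j,k}$ is open. It
also contains $\Sm$. Indeed under $\mu_\alpha$, equation~\eqref{ODE}
gives $W|_{[0,T_j]}$ as a continuous function of $\gamma_{T_j}(x,g)$,
the same function for all $x$, and $F_j$ is a bounded continuous
function of $W|_{[0,T_j]}$ by~\eqref{flow}. By Baire's Theorem the
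intersection $\X_0$ of all these sets is a dense $G_\delta$.

(a) If $\mu\in\X_0$ then $\Nz\neq\mathbb{C}\omega$, and $\Pi F_j=0$
for all $j$. So $\Pi=0$.

(b) Each $F_j$ with $T_j\leqslant t$ is a limit in $L^2(\nu\ot\mu)$ of
functions of $\gamma_t$. Hence $g|_{[0,t]}$ agrees almost everywhere
with a Borel function of $\gamma_t(x,g)$. So too does $x$, being the
initial point of the trajectory.

(c) Let $\mathfrak{R}_k$ be the set of pairs $(\mu,\mu')\in\X\times\X$
for which there are $m\geqslant\max_{j\leqslant k}m_j$ and
$\rho\in\;]0,1[$ such that, for all $j\leqslant k$,
\[
\ip{F_j}{(1-\rho^{N_m})F_j}_{\mu}<1/k
\qquad\text{and}\qquad
\ip{F_j}{(\rho^{N_m}-\E)F_j}_{\mu'}<1/k.
\]
It is open by Lemma~\ref{continuity}. It contains the dense set
$\Sm\times\X_0$: for $\mu\in\Sm$, \eqref{Fock limit} allows us to
choose $\rho$ so that the first inequalities hold for all $m$, and for
$\mu'\in\X_0$ the second then hold for large $m$, by
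Lemma~\ref{black lemma}(a). Therefore
$\mathfrak{R}=(\X_0\times\X_0)\cap\bigcap_k\mathfrak{R}_k$ is
comeagre.

If $(\mu,\mu')\in\mathfrak{R}$, there are sequences $\rho(k)$ and
$m(k)$ for which the operators $\rho(k)^{N_{m(k)}}$ converge strongly
to $1$ on $L^2(\mu)$ and to $\E$ on $L^2(\mu')$. An isomorphism of
noises would intertwine these operators, which is impossible since
the noises are nontrivial. Finally, $\X$ has no isolated points,
because its dense subsets $\Sm$ and $\X_0$ are disjoint. Thus
Theorem~\ref{Mycielski} applies.
\end{proof}

We can now answer Tsirelson's question. Homeomorphism groups of
compact spaces carry the topology of uniform convergence.

\begin{thm} \label{homeo}
Let $M$ be the circle, or any other compact manifold of positive
dimension. The Polish group $\Homeo(M)$ carries a continuum of
Brownian motions whose noises are black and pairwise non-isomorphic.
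None of these Brownian motions is linearisable.
\end{thm}

\begin{proof}
By Theorem~\ref{generic} it suffices to find a continuous homomorphism
$G\to\Homeo(M)$ under which Brownian motions keep their
$\sigma$-fields $\Sigma_I$.

For $M=\T$ use the natural action. The path $t\mapsto g_{s,t}(y)$ is
the continuous lift, starting at $y$, of its image in $\T$, so no
information is lost.

In general, conjugation by an increasing homeomorphism $\R\to\;]0,1[$
turns each $g\in G$ into a homeomorphism $\bar g$ of $[0,1]$ fixing
the end points. The map $g\mapsto\bar g$ is continuous, because for
monotone functions on $[0,1]$ pointwise convergence to a continuous
limit is uniform. Let $g$ act on a closed unit ball in a chart of $M$
by $x\mapsto\bar g(|x|)\,x/|x|$, fixing the centre and every point
outside the ball. This is a continuous injective homomorphism of
Polish groups, and hence a Borel isomorphism onto its range.
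\end{proof}

Let $\mu\in\X_0$, and put $V_tu=u\circ g_t$ for $u\in C(\T)$. This
solves~\eqref{cocycle}, with $\sigma_r$ the shift of increments. Each
$V_t$ is a $*$-automorphism, in particular an isometry, and for every
sample path the functions $t\mapsto V_tu$ and $t\mapsto V_t^{-1}u$ are
norm continuous. The next result says that this cocycle is not driven
by any classical or quantum linear noise.

\begin{cor} \label{no driver}
Let $\mu\in\X_0$.
\begin{enumerate}
\item
Suppose that a flow $g$ with law $\mu$ and a Wiener process $W$, of
finite or countable dimension, are defined on one probability space,
and that the pair has independent increments. Then $g$ and $W$ are
independent. The same holds for Poisson random measures.
\item
For no Hilbert space $\noise$ are there unital $*$-homomorphisms
$\pi_I:L^\infty(\Sigma_I)\to B(\Fock_I)$, indexed by compact intervals
$I$, such that $\ip{\omega}{\pi_I(F)\omega}=\E F$ and
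\[
\pi_{[r,t]}(FF')=\pi_{[r,s]}(F)\ot\pi_{[s,t]}(F')
\qquad
\bigl(F\in L^\infty(\Sigma_{[r,s]}),\
F'\in L^\infty(\Sigma_{[s,t]})\bigr).
\]
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $J_I$ be the conditional expectation given the increments
of $W$, or of the Poisson measure, over $I$. Its range lies in a Fock
space, by the chaos expansion. Joint independence of increments gives
the factorisation required in Proposition~\ref{no morphism}, so
$J_{[0,T]}F=\E F$ for all $T$ and all $F\in\Nz_{[0,T]}$. In (b) the
maps $F\mapsto\pi_I(F)\omega$ would extend to isometries $J_I$,
contradicting the same proposition.
\end{proof}

\begin{rem}
The approximation principle of~\cite{LW} (Theorem~2.7) says that a
pointwise limit of the associated semigroups of Fock-adapted
contraction cocycles comes from another Fock-adapted cocycle.
Theorem~\ref{generic} shows that convergence in law of flows behaves
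quite differently: every $\mu_\alpha$ is driven by a single Wiener
process, yet a typical limit of these has no linear noise at all.
\end{rem}

\section{Unitary Cocycles}

We return to cocycles on a Hilbert space. There are two cases, according
as the cocycle acts on the noise by multiplication or not.

\subsection{Random unitaries}

Let $V$ be a strongly continuous Fock-adapted left contraction cocycle
and, for $c,d\in\noise$, let $H_{c,d}$ be the generator of the
semigroup
\[
P^{c,d}_t=E^{\varepsilon(c1_{[0,t[})}V_tE_{\varepsilon(d1_{[0,t[})}.
\]
We quote two results from~\cite{LW}, numbered as in its arXiv version.
First, $\Dom H_{c,d}$ does not depend on $c$ (Proposition~2.3(b)).
Secondly, if $\mathfrak{D}=\bigcap_d\Dom H_{d,d}$ is dense, then $V$
strongly satisfies a Hudson-Parthasarathy equation on the algebraic
tensor product of $\mathfrak{D}$ with the span of the exponential
vectors of step functions (Theorem~5.1(a)). For random unitaries the
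density hypothesis is automatic.

\begin{propn} \label{random unitaries}
Let $g$ be a Brownian motion in the unitary group of a separable
Hilbert space $\init$, with the strong operator topology. Then
$V_t=g_t^*$ defines a Fock-adapted left cocycle which strongly
satisfies a Hudson-Parthasarathy equation, with $\mathfrak{D}=\Dom
H_{0,0}$.
\end{propn}

\begin{proof}
By Tsirelson's theorem~\cite{Ts1} the noise of $g$ is that of a Wiener
process $W$ of finite or countable dimension. So $V$ is a strongly
continuous Fock-adapted unitary cocycle, with $\noise$ a space $l^2$,
and $\varepsilon(d1_{[0,t[})$ is identified with
$\mathcal{E}_t(d)=\exp(d\cdot W_t-\frac t2\,d\cdot d)$. Since
$\mathcal{E}_t(\bar c)\,\mathcal{E}_t(d)
=e^{t\ip{c}{d}}\mathcal{E}_t(\bar c+d)$,
\[
P^{c,d}_t=\E\bigl[\mathcal{E}_t(\bar c)\,\mathcal{E}_t(d)\,V_t\bigr]
=e^{t\ip{c}{d}}P^{c+\bar d,0}_t.
\]
Hence $\Dom H_{d,d}=\Dom H_{d+\bar d,0}=\Dom H_{0,0}$ for every $d$,
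and the second quoted result applies.
\end{proof}

\subsection{Unitary cocycles over a black noise}

Once $V_t$ is allowed to transform the noise, as it is in~\cite{LW},
this conclusion fails completely. The idea is to describe a stationary
trajectory in two ways, by its initial point and a flow running
forwards, and by its final point and a flow running backwards. The
cocycle will pass from one description to the other.

Fix $\mu\in\X_0$, and recall its reversal $\check\mu$
from~\eqref{reversal}. Isomorphisms of probability spaces are
understood modulo null sets. We identify $\Omega_{r+t}$ with
$\Omega_r\times\Omega_t$ by splitting a path into its increments
before and after time $r$.

\begin{lemma} \label{transducer}
There is a probability measure $\nu$ on $\T$ for which the motion
$g_t(x)$ is reversible, and there are isomorphisms
\[
\Psi_t:(\T\times\Omega_t,\ \nu\ot\mu)\to
(\T\times\Omega_t,\ \nu\ot\check\mu)\qquad(t>0)
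\]
with the following properties.
\begin{enumerate}
\item
The first component of $\Psi_t(x,g)$ is $g_t(x)$.
\item
If $(y,h')=\Psi_r(x,g')$ and $(z,h'')=\Psi_t(y,g'')$ then, almost
surely,
\[
\Psi_{r+t}\bigl(x,(g',g'')\bigr)=\bigl(z,(h',h'')\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\lim\mu_{\beta_n}$ with $\beta_n\in\Co$, and let $\nu_n$ be
the normalisation of $\beta_n^{-2}dy$ on $\T$. Passing to a
subsequence, we may assume that $\nu_n\to\nu$. The law of $\gamma_t$
under $\nu_n\ot\mu_{\beta_n}$ is invariant under time reversal on
$[0,t]$. By continuity of $\gamma_t$ the same is true of its law
$\mathbb{P}_t$ under $\nu\ot\mu$.

By Theorem~\ref{generic}(b), $\gamma_t$ is an isomorphism of
$\nu\ot\mu$ onto $\mathbb{P}_t$. Now let
\[
\gamma_t'(z,h)=\bigl(h_{s,t}^{-1}(z)\bigr)_{0\leqslant s\leqslant t},
\]
the trajectory of $h$ which \emph{ends} at $z$. This is the time
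reversal of $\gamma_t(z,\mathsf{r}_th)$, so $\gamma_t'$ is an
isomorphism of $\nu\ot\check\mu$ onto $\mathbb{P}_t$. Define
$\Psi_t=(\gamma'_t)^{-1}\circ\gamma_t$. Comparing end points
gives~(a).

For (b), the triple $(y,h',g'')$ has law $\nu\ot\check\mu\ot\mu$, and
so $(z,h',h'')$ has law $\nu\ot\check\mu\ot\check\mu$. The path
$\gamma'_{r+t}(z,(h',h''))$ is given after time $r$ by
$\gamma'_t(z,h'')=\gamma_t(y,g'')$. It is therefore at $y$ at time
$r$, and before that it is $\gamma'_r(y,h')=\gamma_r(x,g')$. Thus it
equals $\gamma_{r+t}(x,(g',g''))$. Since $(z,(h',h''))$ has law
$\nu\ot\check\mu$, we may apply $(\gamma'_{r+t})^{-1}$ to
obtain~(b).
\end{proof}

The output noise of $\Psi_t$ differs from its input noise. We remedy
this by taking infinitely many copies of each. Let $\widetilde\mu$ be
the Brownian motion $(g^j)_{j\in\Z}$ in $G^\Z$ whose components are
independent, with law $\mu$ for $j\leqslant0$ and law $\check\mu$ for
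$j\geqslant1$. Its noise is black, by Lemma~\ref{black lemma}(b).

\begin{thm} \label{unitary}
On $\init=L^2(\T,\nu)$ there is a strongly continuous unitary left
cocycle $V$, adapted to the black noise of $\widetilde\mu$, with the
following properties.
\begin{enumerate}
\item
For $f\in C(\T)$, the operator $V_t(f\ot I)V_t^*$ is multiplication by
$f(g^0_t(x))$.
\item
The Markov semigroup $P$ of $V$ is selfadjoint, and $P_1\neq I$.
\item
No Fock-adapted left contraction cocycle on $\init$, with any noise
dimension space, has the same vacuum expectations $P$ and $\Phi$
as~$V$.
\end{enumerate}
\end{thm}

\begin{proof}
Define a transformation $\widetilde\Psi_t$ of pairs
$(x,(g^j)_{j\in\Z})$ as follows. Increments after time $t$ are left
alone. On $[0,t]$, put $(z,h)=\Psi_t(x,g^0)$. Replace $x$ by $z$, put
$h$ in position $1$, and for each $j\neq0$ move $g^j$ to position
$j+1$. Positions $j\leqslant0$ then again hold paths of law $\mu$, and
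positions $j\geqslant1$ paths of law $\check\mu$. So
$\widetilde\Psi_t$ is an automorphism of $\nu\ot\widetilde\mu$, and
\[
V_t\xi=\xi\circ\widetilde\Psi_t,\qquad
\xi\in L^2(\nu\ot\widetilde\mu)=\init\ot\Nz,
\]
is unitary and adapted. By Lemma~\ref{transducer}(b),
$\widetilde\Psi_{r+t}$ is $\widetilde\Psi_r$ followed by the copy of
$\widetilde\Psi_t$ which acts on the increments in $[r,r+t]$. This
is~\eqref{cocycle}.

Part (a) follows from Lemma~\ref{transducer}(a), as does the formula
$(P_tu)(x)=\E\,u(g^0_t(x))$. So $P$ is a strongly continuous
semigroup on $\init$, and it is selfadjoint by reversibility. If
$P_1=I$ then $P_t=I$ for all $t$, by the Spectral Theorem, so almost
every trajectory is constant. By Theorem~\ref{generic}(b) the flow
would then be almost surely a function of the starting point $x$, of
which it is independent. It would thus be deterministic, which it is
not. This proves~(b).

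To see that $V$ is strongly continuous at $t_0$, let $\xi=u\ot F$,
where $F$ depends only on increments outside some neighbourhood of
$t_0$. Such vectors are total, by continuity of paths. For $s<t$ in
that neighbourhood,
\[
\norm{V_t\xi-V_s\xi}^2=\norm{\sigma_s(V_{t-s})\xi-\xi}^2
=2\norm{F}^2\ip{u}{(I-P_{t-s})u},
\]
which tends to zero with $t-s$.

For (c), let $U$ be any left contraction cocycle on $\init$, adapted
to a noise or to Fock space, whose vacuum
expectations~\eqref{P and Phi} are $P$ and $\Phi$. Put
$\delta=2^{-m}$. By the cocycle identity, $U_1E_\omega$ is a
composition of $2^m$ copies of $U_\delta E_\omega$, one for each
interval of $\Dy_m$ in $[0,1]$. On each of these intervals
$\rho^{N_m}$ acts as $\rho+(1-\rho)|\omega\rangle\langle\omega|$.
Hence
\begin{equation} \label{invariant}
\ip{U_1E_\omega u}{(I\ot\rho^{N_m})U_1E_\omega u}
=\ip{u}{\Theta^{2^m}(I)u},
\end{equation}
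where $\Theta(X)=\rho\,\Phi_\delta(X)+(1-\rho)P_\delta^*XP_\delta$.
The right-hand side depends only on $P$ and $\Phi$. Let $m\to\infty$
and then $\rho\to1$. For $U=V$ the left-hand side
of~\eqref{invariant} tends to $\norm{P_1u}^2$, by
Lemma~\ref{black lemma}(a). For a Fock-adapted $U$ it tends to
$\ip{u}{\Phi_1(I)u}=\norm{u}^2$, by~\eqref{Fock limit}. The existence
of such a $U$ would therefore make $P_1$ isometric. As $P_1$ is a
positive operator, this contradicts~(b).
\end{proof}

\begin{rems}
(i) Theorem~\ref{unitary} shows that Fock-adaptedness, the standing
assumption of~\cite{LW}, cannot be derived from unitarity, strong
continuity and the cocycle identity, even when the Markov semigroup is
holomorphic. It also shows that Tsirelson's theorem on unitary
Brownian motions depends on the matrix coefficients of the process
commuting with each other.

(ii) Our flows are obtained by a category argument, and we have no
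estimate of their modulus of continuity. We do not know whether a
Brownian flow of H\"older homeomorphisms of the circle can have black
noise, nor whether a Brownian motion in the isometry group of a
reflexive Banach space can.
\end{rems}

\begin{thebibliography}{SSS}

\bibitem[Bax]{Bax}
P.~Baxendale, Brownian motions in the diffeomorphism group I,
\emph{Compositio Math.} \textbf{53} (1984), 19--50.

\bibitem[EK]{EK}
S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization
and Convergence}, Wiley, 1986.

\bibitem[GT]{GT}
Y.~Gu and L.-C.~Tsai, Stochastic heat flow is a black noise, preprint,
2025.

\bibitem[HP]{HP}
Z.~Himwich and S.~Parekh, The directed landscape is a black noise,
preprint, 2024.

\bibitem[Hun]{Hunt}
G.~A.~Hunt, Semi-groups of measures on Lie groups, \emph{Trans. Amer.
Math. Soc.} \textbf{81} (1956), 264--293.

\bibitem[Kec]{Kec}
A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer,
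1995.

\bibitem[Kun]{Kun}
H.~Kunita, \emph{Stochastic Flows and Stochastic Differential
Equations}, Cambridge University Press, 1990.

\bibitem[LR]{LR}
Y.~Le~Jan and O.~Raimond, Sticky flows on the circle and their noises,
\emph{Probab. Theory Related Fields} \textbf{129} (2004), 63--82.

\bibitem[Lin]{Lin}
J.~M.~Lindsay, How to differentiate a quantum stochastic cocycle,
arXiv:1011.4636.

\bibitem[LW]{LW}
J.~M.~Lindsay and S.~J.~Wills, Quantum stochastic operator cocycles
via associated semigroups, \emph{Math. Proc. Cambridge Philos. Soc.}
\textbf{142} (2007), 535--556.

\bibitem[Nua]{Nua}
D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd
edition, Springer, 2006.

\bibitem[Owh]{Owh}
H.~Owhadi, Anomalous slow diffusion from perpetual homogenization,
\emph{Ann. Probab.} \textbf{31} (2003), 1935--1969.

\bibitem[SSS]{SSS}
L.~Sahu, M.~Sch\"urmann and K.~B.~Sinha, Unitary processes with
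independent increments and representations of Hilbert tensor algebras,
\emph{Publ. Res. Inst. Math. Sci.} \textbf{45} (2009), 745--785.

\bibitem[ScS]{ScS}
O.~Schramm and S.~Smirnov, On the scaling limits of planar
percolation, \emph{Ann. Probab.} \textbf{39} (2011), 1768--1814.

\bibitem[Sch]{Sch}
M.~Sch\"urmann, \emph{White Noise on Bialgebras}, Lecture Notes in
Math. \textbf{1544}, Springer, 1993.

\bibitem[Ske]{Ske}
M.~Skeide, Spatial Markov semigroups admit Hudson-Parthasarathy
dilations, arXiv:0809.3538.

\bibitem[Ts1]{Ts1}
B.~Tsirelson, Unitary Brownian motions are linearizable, 1998,
arXiv:math/9806112.

\bibitem[Ts2]{Ts2}
B.~Tsirelson, Scaling limit, noise, stability, in \emph{Lectures on
Probability Theory and Statistics}, Lecture Notes in Math.
\textbf{1840}, Springer, 2004, 1--106.

\bibitem[Ts3]{Ts3}
B.~Tsirelson, Nonclassical stochastic flows and continuous products,
\emph{Probab. Surv.} \textbf{1} (2004), 173--298.

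\bibitem[TV]{TV}
B.~Tsirelson and A.~Vershik, Examples of nonlinear continuous tensor
products of measure spaces and non-Fock factorizations, \emph{Rev.
Math. Phys.} \textbf{10} (1998), 81--145.

\bibitem[YW]{YW}
T.~Yamada and S.~Watanabe, On the uniqueness of solutions of
stochastic differential equations, \emph{J. Math. Kyoto Univ.}
\textbf{11} (1971), 155--167.

\end{thebibliography}

\end{document}
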